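\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{re}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1.}}

\begin{document}

\begin{center}
{\Large\bf Upper bounds of dual Weyl characters\\[2mm] with arbitrary alphabets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The flagged Weyl module of a diagram $D$ is spanned by products of minors of a generic upper-triangular matrix, and counting these products bounds its dual character from above. Lin, Peng and Sun determined when the bound is attained. We solve this problem for a generic matrix of any size, with any pattern of zeros, over any field: the bound is attained if and only if the rectangles of $D$ satisfy a Hall-type condition. We also determine when the character factors along a given partition of the columns. Our condition can be tested in polynomial time, whereas the same question for a single coefficient is coNP-hard, already for upper-triangular matrices.
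\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$. A diagram is a set $D$ of boxes in a grid $[n]\times[m]$. We record it as the list $(D_1,\ldots,D_m)$ of its columns, where $D_j=\{i\colon (i,j)\in D\}$. The flagged Weyl module of $D$ \cite{KP,Mag} is spanned by products of minors of a generic upper-triangular matrix, with one minor for each column. The dual characters $\chi_D(x)$ of these modules include all Schubert polynomials and all key polynomials.

Counting the spanning products gives a coefficientwise upper bound for $\chi_D(x)$. Fan and Guo \cite{FG} characterized equality for Schubert and key polynomials. Lin, Peng and Sun \cite{LPS} did so for all diagrams, confirming a conjecture of M\'esz\'aros, St.~Dizier and Tanjaya \cite{MST}: equality fails exactly when two columns both contain a row $i_2$ and both omit a row $i_1<i_2$. Their theorem has since been extended in two ways. Lin, Zhang and Zhang \cite{LZZ} replaced the triangular matrix by the full $n\times n$ matrix. Han, Ma and Sun \cite{HMS} kept the triangular matrix and determined when $\chi_D(x)$ factors along a partition of the columns. In each of these results the obstruction occupies two rows and two columns. (For the corresponding lower bound, see \cite{GLP}.)

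In this paper we drop all assumptions on the size of the matrix, on the positions of its zeros, and on the field. A minimal obstruction may then involve any number of columns. This happens as soon as some variables of $\chi_D(x)$ are set to zero.

To state the result, fix a field $\Bbbk$ and a list $A=(A_1,\ldots,A_n)$ of subsets of $[r]$. We call the elements of $[r]$ \emph{letters}, and $A_i$ the \emph{alphabet} of row $i$. Let $Y$ be the $r\times n$ matrix whose $(p,i)$ entry is a variable $y_{pi}$ if $p\in A_i$, and is zero otherwise. Its submatrix with rows $S$ and columns $I$ is denoted $Y^S_I$. For $I\subseteq[n]$, put $A_I=\bigcup_{i\in I}A_i$. A \emph{transversal} of $I$ is a set of distinct letters $p_i\in A_i$, one for each $i\in I$. Thus $\det(Y^S_I)\neq0$ exactly when $S$ is a transversal of $I$.

Write $C\le_A D$ if $C=(C_1,\ldots,C_m)$ and each $C_j$ is a transversal of $D_j$. We assume that such a $C$ exists, as otherwise both sides of \eqref{bound} below are zero. Define
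\[
\mathcal M_{D,A}=\operatorname{Span}_{\Bbbk}\Big\{\prod_{j=1}^m\det\big(Y^{C_j}_{D_j}\big)\colon C\le_A D\Big\}.
\]
This is a module for the subgroup of $\mathrm{GL}(r,\Bbbk)$ preserving the coordinate subspaces $\Bbbk^{A_i}$. Its dual character $\chi_{D,A}(x)$ is its graded dimension when $y_{pi}$ has weight $x_p$. The product indexed by $C$ has weight $x^C=\prod_j\prod_{p\in C_j}x_p$. Hence, coefficientwise,
\begin{equation}\label{bound}
\chi_{D,A}(x)\le\sum_{C\le_A D}x^C,
\end{equation}
with equality if and only if the products are linearly independent. In that case we say that $\chi_{D,A}(x)$ \emph{attains the upper bound}. The choice $A_i=[i]$ gives $\chi_D(x)$, and $A_i=[n]$ gives the characters of \cite{LZZ}. The choice $A_i=X\cap[i]$ gives $\chi_D(x)$ with $x_p=0$ for all $p\notin X$.

Let $S\subseteq T\subseteq[r]$, and consider the transversals of $D_j$ that use as few letters of $T$ as possible. Let $\nu_j(S,T)$ be the least number of letters of $S$ omitted by one of them. A \emph{rectangle} of $D$ is a nonempty subset of the form $I\times J$; its rows and columns need not be adjacent.

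\begin{theo}\label{main}
For any alphabets and any field, $\chi_{D,A}(x)$ attains the upper bound if and only if
\begin{equation}\label{hall}
|I|+\sum_{j\in J}\nu_j(S,A_I)\le|S|
\end{equation}
for every rectangle $I\times J$ of $D$ and every $S\subseteq A_I$ that contains a transversal of $I$.
\end{theo}

The condition simplifies when $A_i=[\varphi_i]$ for arbitrary nonnegative integers $\varphi_i$. In this case the transversals of $I$, if there are any, are the sets lying below a single set $\widehat I$ in the Gale order (the entrywise order on increasing sequences). If the rows in $I$ have flags $\psi_1\le\cdots\le\psi_b$, then $\widehat I=\{c_1<\cdots<c_b\}$, where $c_b=\psi_b$ and $c_h=\min(\psi_h,c_{h+1}-1)$. Write $(s,t]=\{s+1,\ldots,t\}$.

\begin{cor}\label{flags}
Let $A_i=[\varphi_i]$ for all $i$. Then $\chi_{D,A}(x)$ attains the upper bound if and only if
\begin{equation}\label{flaghall}
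\sum_{j\in J}\big|(s,t]\setminus\widehat{D_j}\big|\le\big|(s,t]\setminus\widehat I\,\big|
\end{equation}
for every rectangle $I\times J$ of $D$ and all $0\le s<t$, where $t=\max_{i\in I}\varphi_i$.
\end{cor}

The cases $\varphi_i=i$ and $\varphi_i=n$ are the upper bound theorems of \cite{LPS} and \cite{LZZ}; see Remark \ref{recover}. The case $\varphi_i=|X\cap[i]|$ settles the problem for $\chi_D(x)$, and so for Schubert and key polynomials, restricted to any set $X$ of variables.

We prove Theorem \ref{main} together with a factorization criterion. Let $\K=\Bbbk(Y)$, let $y_i\in\K^r$ be the $i$-th column of $Y$, and set
\[
B_j=\{f\in\K^r\colon\langle f,y_i\rangle=0\text{ for all }i\in D_j\},
\]
where $\langle f,y\rangle=\sum_pf(p)y(p)$. We write $\K^S$ for the space of vectors supported in $S$, and $f|_S$ for the coordinate projection of $f$ to $\K^S$. The same notation is used for subspaces and over other fields. Subspaces are \emph{independent} if their sum is direct.

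\begin{theo}\label{blocks}
Let $[m]=J_1\sqcup\cdots\sqcup J_s$, and let $D[J_t]$ consist of the columns indexed by $J_t$. Then $\chi_{D,A}(x)=\prod_{t=1}^s\chi_{D[J_t],A}(x)$ if and only if, for every row $i$, the subspaces
\begin{equation}\label{Eit}
E_{it}=\sum_{j\in J_t,\ i\in D_j}B_j|_{A_i}\qquad(1\le t\le s)
\end{equation}
are independent.
\end{theo}

For $A_i=[i]$ this is the block theorem of \cite{HMS}. For general alphabets the factorization can depend on the characteristic (Remark \ref{char2}), so the independence of the field in Theorem \ref{main} does not extend to blocks. One might also hope for an efficient criterion for each coefficient of \eqref{bound} separately. There is none unless $\mathrm P=\mathrm{NP}$.

\begin{theo}\label{complexity}
\begin{itemize}
\item[(1)] Given $D$ and $A$, one can decide in deterministic polynomial time whether $\chi_{D,A}(x)$ attains the upper bound.
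\item[(2)] Given $D$ and a monomial $x^a$, it is coNP-hard to decide whether $x^a$ has the same coefficient on the two sides of \eqref{bound}, even when $A_i=[i]$ for all $i$.
\end{itemize}
\end{theo}

\begin{re}\label{constant}
If $A_i=[r]$ for all $i$, then $\widehat{D_j}=(r-|D_j|,r]$, and the inequalities \eqref{flaghall} with $s=0$ imply the others. The criterion becomes
\begin{equation}\label{const}
\sum_{j\in J}(r-|D_j|)\le r-\Big|\bigcap_{j\in J}D_j\Big|
\end{equation}
for every nonempty set $J$ of columns having a common row. Take $r\ge2$ columns of size $r-1$ that share one row and are otherwise disjoint. This diagram does not attain the bound, but every proper subset of its columns does. So minimal obstructions can have arbitrarily many columns.
\end{re}

\section{Sufficiency of Theorems \ref{main} and \ref{blocks}}

Extending $\Bbbk$ changes no rank, so we assume that $\Bbbk$ is algebraically closed. The nonzero minors of one column have distinct weights. Hence the right side of \eqref{bound} is the product of the characters of the single columns. For the partition into single columns, the condition in Theorem \ref{blocks} reads:
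\begin{equation}\label{ind}
\text{for every row $i$, the spaces $B_j|_{A_i}$ with $i\in D_j$ are independent.}
\end{equation}
Most of this section is spent deducing \eqref{ind} from \eqref{hall}.

We first express $\nu_j$ in terms of $B_j$. Put $\overline T=[r]\setminus T$. The transversals of $D_j$ are the row bases of $Y^{[r]}_{D_j}$, and $B_j|_T\cap\K^S$ is the quotient of $B_j\cap\K^{S\cup\overline T}$ by $B_j\cap\K^{\overline T}$. Therefore
\begin{equation}\label{nu}
\nu_j(S,T)=|S|-\rk Y^{S\cup\overline T}_{D_j}+\rk Y^{\overline T}_{D_j}=\dim\big(B_j|_T\cap\K^S\big).
\end{equation}

The following lemma transports a linear relation from one alphabet to another.

\begin{lem}\label{diff}
Let $\F$ be $\K$ with finitely many indeterminates adjoined, and let $T,R_1,\ldots,R_m$ be subsets of $[r]$. Let $f_j\in\F^{R_j}$ be orthogonal to $y_i$ for all $i\in D_j$, and assume that $\sum_jf_j|_T=0$. Suppose that $w\in\F^T$ and $u_{ij}\in\F$ satisfy
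\[
w|_{R_j}=\sum_{i\in D_j}u_{ij}\,y_i|_{R_j}\qquad(1\le j\le m).
\]
Then $\sum_{j\colon i\in D_j}u_{ij}\,f_j|_{A_i}=0$ for every $i$.
\end{lem}

\begin{proof}
Fix $i$ and $p\in A_i$, and let $\partial=\partial/\partial y_{pi}$. Then $\partial f_j\in\F^{R_j}$ and $\sum_j\partial f_j|_T=0$. For $h\in D_j$, differentiating $\langle f_j,y_h\rangle=0$ gives $\langle\partial f_j,y_h\rangle=-\delta_{hi}f_j(p)$. Hence
\[
0=\sum_j\langle\partial f_j,w\rangle=\sum_j\sum_{h\in D_j}u_{hj}\langle\partial f_j,y_h\rangle=-\sum_{j\colon i\in D_j}u_{ij}f_j(p).\qedhere
\]
\end{proof}

Our main tool is a Hall theorem for two mutually orthogonal families of vectors with prescribed supports. As for alphabets, we write $R_J=\bigcup_{j\in J}R_j$.

\begin{theo}\label{two}
Let $k,\ell\ge1$, and let $A_1,\ldots,A_k$ and $R_1,\ldots,R_\ell$ be subsets of $[r]$ such that
\begin{equation}\label{twohall}
|A_I\cap R_J|\ge|I|+|J|\qquad\text{for all nonempty } I\subseteq[k],\ J\subseteq[\ell].
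\end{equation}
Then there are $y_i\in\Bbbk^{A_i}$ and $f_j\in\Bbbk^{R_j}$, with $\langle f_j,y_i\rangle=0$ for all $i$ and $j$, such that
\begin{itemize}
\item[(a)] for every $j$, the vectors $y_1|_{R_j},\ldots,y_k|_{R_j}$ are linearly independent;
\item[(b)] for every $i$, the vectors $f_1|_{A_i},\ldots,f_\ell|_{A_i}$ are linearly independent.
\end{itemize}
\end{theo}

\begin{re}
The case in which every $A_i$ is $[r]$ is essentially the sparse basis theorem of Brualdi, Friedland and Pothen \cite{BFP}; compare the MDS condition of \cite{DSY}. A different extension of that theorem to sparse matrices, conjectured in \cite{BFP}, is false \cite{Ali}. In the proof below, the comparison of two orders of choosing the vectors is in the spirit of \cite{LSS}, and the tight set argument in Claim 3 is the standard one of \cite{Lov,DSY}. Claim 5 is a linearity statement akin to the projective reconstruction theorem \cite{HS,IMU}; we prove it directly.
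\end{re}

Before the proof we restate the conclusion. Consider the variety of all tuples $y_i\in\Bbbk^{A_i}$, $f_j\in\Bbbk^{R_j}$ solving the equations $\langle f_j,y_i\rangle=0$. Let $Z_a$ and $Z_b$ be the open subsets defined by (a) and (b). By \eqref{twohall} and Hall's theorem, $Z_a$ is a vector bundle over a nonempty open subset of $\prod_i\Bbbk^{A_i}$, and $Z_b$ is a vector bundle over a nonempty open subset of $\prod_j\Bbbk^{R_j}$. Both are therefore irreducible.

We call the generic point of $Z_a$ the \emph{generic solution}. There the $y_i$ are the columns of $Y$, and $f_j$ is a linear combination, with new indeterminates as coefficients, of a basis of
\[
\widetilde B_j=\{f\in\K^{R_j}\colon\langle f,y_i\rangle=0\text{ for all }i\in[k]\}.
\]
Theorem \ref{two} says that $Z_a\cap Z_b\ne\emptyset$, or equivalently that the generic solution satisfies (b). When this holds, the generic solution is also the generic point of $Z_b$, so its entries $f_j(p)$, $p\in R_j$, are algebraically independent over $\Bbbk$.

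\begin{proof}[Proof of Theorem \ref{two}]
Take a counterexample with $k+\ell$ minimal and, subject to this, with $\sum_i|A_i|+\sum_j|R_j|$ minimal. Vectors satisfying the conclusion still do so if the sets are enlarged. Hence no letter can be deleted from any of the sets without destroying \eqref{twohall}. In particular $A_{[k]}=R_{[\ell]}$. Call this set $\Omega$.

We work with the generic solution, over the field $\F$ obtained from $\K$ by adjoining the new indeterminates. For $p\in R_j$, Hall's theorem gives a transversal of $[k]$ inside $R_j\setminus\{p\}$, so some vector of $\widetilde B_j$ is nonzero at $p$. Thus $f_j$ has support exactly $R_j$. This would give (b) if $\ell=1$, so $\ell\ge2$. Applying minimality to the families with one $R_j$ removed, we obtain the first claim.

\claim{1} \emph{Any $\ell-1$ of the vectors $f_j$ have linearly independent restrictions to each $A_i$, and their nonzero entries are algebraically independent over $\Bbbk$.}

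\medskip
Let $W_i\subseteq\F^{A_i}$ consist of the vectors orthogonal to all of $f_1,\ldots,f_\ell$, and put $W_I=\sum_{i\in I}W_i$. Note that $y_i\in W_i$.

\claim{2} \emph{For every $i$, the vectors $f_j|_{A_i}$ satisfy a linear relation with all coefficients nonzero. Moreover, $\dim W_I|_{R_j}\ge|I|+1$ for every $j$ and every nonempty proper subset $I$ of $[k]$.}

\medskip
Let $I_0\neq\emptyset$ be the set of indices $i$ at which (b) fails, and let $i\in I_0$. By Claim 1 we have $\sum_jz_jf_j|_{A_i}=0$ with all $z_j\ne0$. So each $f_j|_{A_i}$ lies in the span of the others. The coefficients of $f_j$ are indeterminates that do not occur in the other vectors, so all of $\widetilde B_j|_{A_i}$ lies in that span. Hence every $w\in W_i$ is orthogonal to $\widetilde B_j$, that is,
\[
w|_{R_j}=\sum_{h=1}^ku_{hj}(w)\,y_h|_{R_j}\qquad(1\le j\le\ell).
\]
The coefficients are unique by (a). Lemma \ref{diff}, applied to the vectors $z_jf_j$ with every column equal to $[k]$, gives $\sum_ju_{hj}(w)z_jf_j|_{A_h}=0$ for all $h$. By Claim 1, the scalars $u_{h1}(w),\ldots,u_{h\ell}(w)$ are either all zero or all nonzero, and the latter requires $h\in I_0$.

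Call a nonempty set $I\subseteq I_0$ \emph{closed} if $\dim W_I|_{R_j}=|I|$. This means that $u_{hj}(w)=0$ whenever $w\in W_i$, $i\in I$ and $h\notin I$. So the notion does not depend on $j$, and $I_0$ is closed.

Let $I$ be closed and $i\in I$. For each $j$, the space $W_i$ is orthogonal to every vector of $\F^{R_j}$ that is orthogonal to the $y_h$ with $h\in I$. Since $W_i$ has codimension $\ell-1$ in $\F^{A_i}$, the generic solution for the families $(A_h)_{h\in I}$ and $(R_j)_{j\in[\ell]}$ violates (b). Minimality forces $I=[k]$. Thus $I_0=[k]$ and no proper subset is closed, which proves Claim 2.

\claim{3} \emph{We have $|R_j|=k+1$ for every $j$.}

\medskip
Suppose that $|R_j|>k+1$. We shall delete a letter from $R_j$ and keep \eqref{twohall}. By Claim 2, every letter of $\Omega$ lies in at least two of $R_1,\ldots,R_\ell$. So a deletion does not affect the inequalities with $J=[\ell]$. Next let $I$ and $J$ both be proper. The subspace $W_I|_{R_J}$ of $\F^{A_I\cap R_J}$ has dimension at least $|I|+1$, and is orthogonal to the $|J|$ independent vectors $f_h|_{A_I}$, $h\in J$. Hence \eqref{twohall} is strict, and survives any single deletion.

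It remains to keep the inequalities $|R_J|\ge k+|J|$. Call $J$ tight if equality holds. By submodularity of $|R_J|$, the tight sets containing $j$ are closed under intersection. If there are none, any letter may be deleted. Otherwise let $J_0$ be the smallest one. Then $J_0\neq\{j\}$ and $|R_{J_0\setminus\{j\}}|\ge|R_{J_0}|-1$, so some letter of $R_j$ lies in $R_{J_0\setminus\{j\}}$. Deleting it from $R_j$ changes $R_J$ for no tight $J$. This contradiction proves Claim 3.

\medskip
By Claim 1, the nonzero entries of $f_1,\ldots,f_{\ell-1}$ generate a polynomial ring $\mathcal P$ over $\Bbbk$. By Claim 2, these $\ell-1$ vectors already cut out each $W_i$. By (a) and Claim 3, the line through $f_\ell$ is the annihilator of $W_{[k]}|_{R_\ell}$ in $\F^{R_\ell}$. This line is therefore defined over the fraction field of $\mathcal P$. It is spanned by a vector $g$ with coprime entries in $\mathcal P$, unique up to a constant. By Claims 1 and 2, there are unique $z_{ij}$ in the fraction field, all nonzero, such that
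\begin{equation}\label{g}
g|_{A_i}=\sum_{j<\ell}z_{ij}\,f_j|_{A_i}\qquad(1\le i\le k).
\end{equation}

\claim{4} \emph{The $z_{ij}$ lie in $\mathcal P$. For each $j<\ell$, the entries of $g$ are homogeneous of a common degree $d_j$ in the entries of $f_j$, and some $d_j$ is at least $2$.}

\medskip
For $q\in\Omega$, call the nonzero entries $f_j(q)$, $j<\ell$, the \emph{variables at $q$}. By \eqref{twohall} and Hall's theorem, the vectors $f_1,\ldots,f_{\ell-1}$ are still independent on $A_i\setminus\{q\}$. By Cramer's rule, the reduced denominator of $z_{ij}$ involves no variable at $q$. This holds for all $q$, so $z_{ij}\in\mathcal P$.

Consider the substitution $f_j(q)\mapsto\alpha_j\beta_qf_j(q)$ with $\alpha_j,\beta_q\in\Bbbk^*$. It acts on each $W_i$ by dividing the $q$-th coordinate by $\beta_q$. By uniqueness it sends $g$ to a constant multiple of $(\beta_pg(p))_p$. So the degrees $d_j$ exist, and there are integers $\tau_q$ such that, for $p\in R_\ell$, the entry $g(p)$ is homogeneous of degree $\tau_q+\delta_{pq}$ in the variables at $q$. By \eqref{g}, each $z_{ij}$ is homogeneous of degree $\tau_q$ in these variables. Hence $\tau_q\ge0$.

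If $q\in\Omega\setminus R_\ell$, choose $i$ with $q\in A_i$. Then \eqref{g} gives $\sum_{j<\ell}z_{ij}f_j(q)=0$, which is impossible if the $z_{ij}$ involve no variable at $q$. So $\tau_q\ge1$. Comparing total degrees and using $|\Omega|\ge k+\ell$, we get
\[
\sum_{j<\ell}d_j=1+\sum_{q\in\Omega}\tau_q\ge1+|\Omega|-(k+1)\ge\ell.
\]
This proves Claim 4. The next claim contradicts it.

\claim{5} \emph{We have $d_j\le1$ for every $j<\ell$.}

\medskip
Suppose, after renumbering, that $d=d_1\ge2$. Let $\LL$ be the field generated over $\Bbbk$ by the entries of $f_2,\ldots,f_{\ell-1}$. We work in the polynomial ring over $\LL$ in the $k+1$ nonzero entries of $f_1$. There the entries of $g$ are still coprime, by Gauss's lemma, and each $t_i=z_{i1}$ is a nonzero form of degree $d-1$.

Let $U_i\subseteq\LL^{A_i}$ consist of the vectors orthogonal to $f_2,\ldots,f_{\ell-1}$, and put $U_I=\sum_{i\in I}U_i$. By \eqref{g},
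\begin{equation}\label{views}
\langle g,w\rangle=t_i\langle f_1,w\rangle\qquad(w\in U_i).
\end{equation}
The $\F$-span of $U_i$ contains $W_i$, and is not orthogonal to $f_\ell$, by Claim 1. Hence $\dim U_I|_{R_\ell}>\dim W_I|_{R_\ell}$ for nonempty $I$. So $U_{[k]}|_{R_\ell}=\LL^{R_\ell}$, and Claim 2 gives
\begin{equation}\label{surplus}
\dim U_I|_{R_\ell}\ge|I|+2\qquad(\emptyset\ne I\subsetneq[k]).
\end{equation}
By \eqref{views}, a common factor of $t_1,\ldots,t_k$ would divide every entry of $g$. So they have no common factor.

Choose linear coordinates $\xi_0,\ldots,\xi_k$ for $f_1$ such that $\xi_0$ divides no $t_i$. Put $\partial_a=\partial/\partial\xi_a$ and
\[
\Delta=\det(g,\partial_1g,\ldots,\partial_kg),
\]
the rows being indexed by $R_\ell$. We first check that $\Delta\neq0$. Differentiate \eqref{views}, extend the resulting identity $\F$-linearly in $w$, and put $w=y_i$. This gives
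\[
\langle\partial_ag,y_i\rangle=t_i\langle\partial_af_1,y_i\rangle\qquad(1\le a,i\le k).
\]
The vectors $f_1,\partial_1f_1,\ldots,\partial_kf_1$ form a basis of $\F^{R_1}$, and pairing with $y_1,\ldots,y_k$ maps $\F^{R_1}$ onto $\F^k$ with kernel $\F f_1$. So the $k\times k$ matrix $(\langle\partial_ag,y_i\rangle)$ is invertible. Since $g\ne0$ and $\langle g,y_i\rangle=0$ for all $i$, we get $\Delta\ne0$. Its degree is $(k+1)(d-1)+1$. Euler's identity gives $\xi_1\Delta=-\xi_0\det(g,\partial_0g,\partial_2g,\ldots,\partial_kg)$, so $\xi_0$ divides $\Delta$.

Now let $\pi$ be an irreducible factor of $t_1\cdots t_k$. Let $e_i$ be its multiplicity in $t_i$, and let $e=\max_ie_i$. For $1\le h\le e$, the set $I_h=\{i\colon e_i\ge h\}$ is nonempty and proper. Choose a basis $w_0,\ldots,w_k$ of $\LL^{R_\ell}$ adapted to the chain of subspaces $U_{I_h}|_{R_\ell}$, and let $n_b$ be the number of $h$ with $w_b\in U_{I_h}|_{R_\ell}$. By \eqref{views}, $\langle g,w_b\rangle=\pi^{n_b}\gamma_b$ for a polynomial $\gamma_b$. By \eqref{surplus},
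\[
\sum_bn_b=\sum_{h=1}^e\dim U_{I_h}|_{R_\ell}\ge\sum_ie_i+2e.
\]
Write $\nabla=(\partial_1,\ldots,\partial_k)$. Up to a factor in $\LL^*$, $\Delta$ is the determinant with rows
\[
\pi^{n_b}\Big((\gamma_b,\nabla\gamma_b)+\frac{n_b\gamma_b}{\pi}\,(0,\nabla\pi)\Big)\qquad(0\le b\le k).
\]
When we expand by multilinearity, every term that uses $(0,\nabla\pi)$ twice vanishes. So $\pi$ has multiplicity at least $\sum_bn_b-1\ge\sum_ie_i+e$ in $\Delta$.

It follows that $\xi_0\,t_1\cdots t_k\operatorname{lcm}(t_1,\ldots,t_k)$ divides $\Delta$. Comparing degrees, the least common multiple has degree at most $d-1$. Thus the $t_i$ are proportional forms of positive degree, although they have no common factor. This proves Claim 5, and with it the theorem.
\end{proof}

We now return to the diagram $D$.

\begin{theo}\label{hallind}
If the inequalities \eqref{hall} hold, then so does \eqref{ind}.
\end{theo}

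\begin{proof}
By a \emph{relation at row $i$} we mean a tuple $(f_j)\in\bigoplus_jB_j$ such that $f_j=0$ whenever $i\notin D_j$, and the vectors $f_j|_{A_i}$ sum to zero without all being zero. Suppose that \eqref{ind} fails. Among all relations at all rows, choose one with the fewest nonzero entries, say $(f_j)$ at row $i_0$. Let $R_j$ be the support of $f_j$, and put
\[
J=\{j\colon R_j\ne\emptyset\},\qquad B_j'=B_j\cap\K^{R_j},\qquad b_j=\dim B_j'.
\]
Let $I$ be the set of rows at which there is a relation lying in $\bigoplus_jB_j'$. By minimality, every such relation has supports exactly $R_1,\ldots,R_m$. Hence $I\times J$ is a rectangle of $D$. Moreover,
\begin{equation}\label{inj}
\text{the projection $B_j'\to\K^{A_i}$ is injective for $i\in I$ and $j\in J$.}
\end{equation}
Indeed, adding a suitable vector of its kernel to the $j$-th member of a relation at $i$ would remove a nonzero entry.

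Let $w\in\K^{A_{i_0}}$ be orthogonal to all the $B_j'$. Since $B_j'$ is the left kernel of $Y^{R_j}_{D_j}$, we can write $w|_{R_j}=\sum_{i\in D_j}u_{ij}y_i|_{R_j}$. For any such expression, Lemma \ref{diff} gives
\begin{equation}\label{transport}
\sum_{j\colon i\in D_j}u_{ij}f_j|_{A_i}=0\qquad(1\le i\le n).
\end{equation}
We draw two consequences. First take $w=0$, and let the $u_{ij}$ vanish except for $i\in I$ and one fixed $j\in J$. By \eqref{inj} and \eqref{transport} they all vanish. So the vectors $y_i|_{R_j}$, $i\in I$, are independent, and $R_j$ contains a transversal of $I$.

Second, let $w$ be arbitrary and $i\notin I$. By the definition of $I$, every term of \eqref{transport} vanishes. Thus $u_{ij}=0$ or $A_i\cap R_j=\emptyset$, and in both cases $u_{ij}y_i|_{R_j}=0$. It follows that $w$ is orthogonal to the larger spaces
\[
\widetilde B_j=\{f\in\K^{R_j}\colon\langle f,y_i\rangle=0\text{ for all }i\in I\}\qquad(j\in J).
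\]
As this holds for every $w$, we conclude that
\[
\dim\sum_{j\in J}\widetilde B_j|_{A_{i_0}}=\dim\sum_{j\in J}B_j'|_{A_{i_0}}<\sum_{j\in J}b_j.
\]

Consider the family $(A_i)_{i\in I}$ together with the family in which $R_j$ is repeated $b_j$ times for each $j\in J$. By the last inequality, their generic solution violates (b) at $i_0$. By Theorem \ref{two}, they violate \eqref{twohall}. So there are nonempty sets $I'\subseteq I$ and $J'\subseteq J$ such that $S=A_{I'}\cap R_{J'}$ satisfies
\[
|S|<|I'|+\sum_{j\in J'}b_j.
\]
By the first consequence, $S$ contains a transversal of $I'$. By \eqref{nu} and \eqref{inj}, $\nu_j(S,A_{I'})\ge b_j$ for $j\in J'$. Thus \eqref{hall} fails for $I'\times J'$ and $S$.
\end{proof}

It remains to pass from independence to characters. Given a partition as in Theorem \ref{blocks}, let $Y^{(1)},\ldots,Y^{(s)}$ be copies of $Y$ in disjoint sets of variables, and let $\mathcal N$ be the span of the polynomials
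\[
\prod_{t=1}^s\prod_{j\in J_t}\det\big((Y^{(t)})^{C_j}_{D_j}\big)\qquad(C\le_AD).
\]
Then $\mathcal N\cong\bigotimes_t\mathcal M_{D[J_t],A}$. Setting every $Y^{(t)}$ equal to $Y$ gives a weight-preserving surjection $\mu\colon\mathcal N\to\mathcal M_{D,A}$. The factorization in Theorem \ref{blocks} holds if and only if $\mu$ is injective. The next proof is an infinitesimal substitute for the interpolation by triangular matrices in \cite{HMS}.

\begin{theo}\label{suff}
If the spaces \eqref{Eit} are independent for every $i$, then $\mu$ is injective.
\end{theo}

\begin{proof}
Let $V_{it}$ be the annihilator of $E_{it}$ in $\K^{A_i}$. Choose a basis of $V_{it}$ with polynomial entries, and let $v_{it}$ be a linear combination of it with new indeterminates as coefficients. Denote all these indeterminates by $u$. Let $\Psi$ be the substitution that replaces the $i$-th column of $Y^{(t)}$ by $y_i+v_{it}$.

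For $j\in J_t$ and $i\in D_j$, the vector $y_i+v_{it}$ is orthogonal to $B_j$, so it lies in the $\K(u)$-span of the $y_h$ with $h\in D_j$. Hence $\Psi$ sends the maximal minors of $(Y^{(t)})^{[r]}_{D_j}$ to those of $Y^{[r]}_{D_j}$ times a common factor. Consequently $\Psi(P)=0$ for every $P\in\ker\mu$.

At $u=0$, the Jacobian of $\Psi$ with respect to $(Y,u)$ is the $\K$-linear map
\[
\big((\dot y_i),(\dot v_{it})\big)\longmapsto(\dot y_i+\dot v_{it})_{i,t},\qquad\dot y_i\in\K^{A_i},\ \dot v_{it}\in V_{it}.
\]
It is surjective, since each map $\K^{A_i}\to\bigoplus_t\K^{A_i}/V_{it}$ is dual to the injection $\bigoplus_tE_{it}\to\K^{A_i}$. Polynomials with linearly independent differentials are algebraically independent, in any characteristic. So $\Psi$ is an injective ring homomorphism, and $\ker\mu=0$.
\end{proof}

Theorem \ref{suff} is the sufficiency of Theorem \ref{blocks}. Applied to single columns and combined with Theorem \ref{hallind}, it gives the sufficiency of Theorem \ref{main}.

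\section{Necessity of Theorems \ref{main} and \ref{blocks}}

As in \cite{LPS}, we obtain a relation by expanding a vanishing determinant. To find that determinant we use the matroid union theorem \cite{Oxley}, in the following form. For subspaces $E_1,\ldots,E_s$ of $\K^T$, the largest total size of pairwise disjoint sets $G_t\subseteq T$ with $E_t|_{G_t}=\K^{G_t}$ is
\begin{equation}\label{union}
\rho=\min_{S\subseteq T}\Big(|S|+\sum_t\dim E_t|_{T\setminus S}\Big).
\end{equation}

\begin{theo}\label{nec}
If the spaces \eqref{Eit} are dependent for some $i$, then $\mu$ is not injective.
\end{theo}

\begin{proof}
Put $T=A_i$, $E_t=E_{it}$ and $E=\sum_tE_t$. We first show that $\dim E<\rho$, by comparing $\dim E$ with each term of \eqref{union}. For $S=\emptyset$ the strict inequality is the hypothesis. For $S\neq\emptyset$, the kernel of the projection $E\to\K^{T\setminus S}$ lies in $\K^S$ and is orthogonal to the nonzero vector $y_i|_S$. So it has dimension less than $|S|$, as required.

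Choose disjoint sets $G_t$ as above whose union $G$ has $\rho$ elements. Fix $C\le_AD$. The space $B_j$ has a basis of vectors $f_{jp}$, $p\notin C_j$, where $f_{jp}$ is supported in $C_j\cup\{p\}$. Since $E_t|_{G_t}=\K^{G_t}$, we can choose sets $N_j\subseteq[r]\setminus C_j$, empty whenever $i\notin D_j$, such that for each $t$ the vectors $f_{jp}|_{G_t}$ with $j\in J_t$ and $p\in N_j$ form a basis of $\K^{G_t}$.

The vectors $f_{jp}$, $p\in N_j$, form a basis of the left kernel of $Y^{C_j\cup N_j}_{D_j}$. The Pl\"ucker coordinates of this kernel are the signed complementary minors of the matrix. So the wedge product of these vectors is a nonzero multiple of
\[
\omega_j(Y)=\sum_{\substack{N\subseteq C_j\cup N_j\\|N|=|N_j|}}\pm\det\big(Y^{(C_j\cup N_j)\setminus N}_{D_j}\big)\,\mathbf e_N,
\]
where the $\mathbf e_N$ are the standard basis of the exterior algebra of $\K^r$. Let $P\in\mathcal N$ be the coefficient of $\mathbf e_G$ in
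\[
\bigwedge_{t=1}^s\ \bigwedge_{j\in J_t}\omega_j(Y^{(t)}).
\]
Then $\mu(P)$ is a multiple of the determinant of the $\rho$ chosen vectors restricted to $G$. These restrictions lie in $E|_G$, and $\dim E<\rho$. Hence $\mu(P)=0$.

To see that $P\ne0$, let $P_{t,H}$ be the coefficient of $\mathbf e_H$ in $\bigwedge_{j\in J_t}\omega_j(Y^{(t)})$. Then
\[
P=\sum\pm P_{1,H_1}\cdots P_{s,H_s},
\]
summed over the decompositions $G=H_1\sqcup\cdots\sqcup H_s$ with $|H_t|=|G_t|$. As a polynomial in $Y^{(t)}$, the factor $P_{t,H}$ has weight $\prod_{j\in J_t}\prod_{p\in C_j\cup N_j}x_p\big/\prod_{p\in H}x_p$, which determines $H$. So distinct summands cannot cancel. The summand with $H_t=G_t$ for all $t$ is nonzero by the choice of the $N_j$.
\end{proof}

This completes the proof of Theorem \ref{blocks}. In particular, \eqref{ind} holds whenever the upper bound is attained. The necessity of Theorem \ref{main} now follows from the next lemma, since $\rk Y^S_I=|I|$ when $S$ contains a transversal of $I$.

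\begin{lem}\label{indhall}
If \eqref{ind} holds, then for every rectangle $I\times J$ of $D$ and every $S\subseteq A_I$,
\begin{equation}\label{rankhall}
\sum_{j\in J}\nu_j(S,A_I)\le|S|-\rk Y^S_I.
\end{equation}
\end{lem}

\begin{proof}
The spaces $B_j|_{A_I}$, $j\in J$, are independent, because a nontrivial relation among them would remain nontrivial on some $A_i$ with $i\in I$. Their intersections with $\K^S$ all lie in the left kernel of $Y^S_I$. Now take dimensions and use \eqref{nu}.
\end{proof}

\begin{re}\label{char2}
Let $A_i=[i]$ and $r=n$. Then $B_j|_{A_i}$ is spanned by the rows $p\in[i]\setminus D_j$ of the inverse of $Y^{[i]}_{[i]}$. So the spaces \eqref{Eit} are dependent exactly when two columns from different blocks both contain $i$ and both omit some $p<i$. This is the criterion of \cite{HMS}.

For other alphabets no criterion can be independent of the field. Let $r=5$, let $A_p=\{p,4\}$ and $A_{p+3}=\{p\}$ for $p=1,2,3$, and let $A_7=\cdots=A_{10}=[5]$. Take
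\[
D=(\{1,2,3,7\},\ \{1,5,6,7\},\ \{2,4,6,7\},\ \{3,4,5,7\},\ \{7,8,9,10\}),
\]
with $J_1=[4]$ and $J_2=\{5\}$. The blocks share only row $7$. Each $B_j$ is a line in the hyperplane $y_7^\perp$, which projects isomorphically onto $\K^{[4]}$. With $a_p=-y_{4p}/y_{pp}$, the images of $B_1,\ldots,B_4$ are spanned by
\[
(a_1,a_2,a_3,1),\quad(a_1,0,0,1),\quad(0,a_2,0,1),\quad(0,0,a_3,1),
\]
whose determinant is $\pm2a_1a_2a_3$. The line $B_5$ is generic in $y_7^\perp$ over the field generated by the entries of $y_1,\ldots,y_7$. By Theorem \ref{blocks}, the character factors along this partition if and only if $\Bbbk$ has characteristic $2$.
\end{re}

\section{Proof of Corollary \ref{flags}}

Let $I\times J$ be a rectangle, so that $A_I=[t]$. Consider the transversals of $D_j$ with fewest letters in $[t]$. Their intersections with $[t]$ are the sets below $\widehat{D_j}\cap[t]$ in the Gale order. These are the sets of distinct representatives of the intervals $[c]$, $c\in\widehat{D_j}\cap[t]$. The deficiency form of Hall's theorem therefore gives
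\begin{equation}\label{flagnu}
\nu_j(S,[t])=\max_{0\le s\le t}\Big(\big|S\cap(s,t]\big|-\big|\widehat{D_j}\cap(s,t]\big|\Big).
\end{equation}
For $S=(s,t]$ this equals $|S\setminus\widehat{D_j}|$, while $\rk Y^S_I=|S\cap\widehat I\,|$. So \eqref{flaghall} is \eqref{rankhall} for $S=(s,t]$, and it is necessary by Lemma \ref{indhall}.

Conversely, suppose that the bound is not attained. By Theorem \ref{main}, \eqref{rankhall} fails for some $I$, $J$ and $S$. Let $s_j$ attain the maximum in \eqref{flagnu}, and put $s=\min_{j\in J}s_j$. We have $s<t$, since the left side of \eqref{rankhall} is positive. Replacing $S$ by $S\cap(s,t]$ keeps the left side and does not increase the right side. Now add the missing letters of $(s,t]$ one at a time. Each raises the left side by at least one, through a column with $s_j=s$, and raises the right side by at most one. So \eqref{rankhall} fails for $(s,t]$, that is, \eqref{flaghall} fails. \qed

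\begin{re}\label{recover}
Let $\varphi_i=i$, so that $\widehat I=I$ and $\widehat{D_j}=D_j$. If $D$ avoids the configuration of \cite{LPS}, then the sets $[t]\setminus D_j$, $j\in J$, are pairwise disjoint and miss $I$. So \eqref{flaghall} holds. If $D$ contains it, take an occurrence in rows $i_1<i_2$ with $i_2-i_1$ minimal. Let $J$ be its two columns, $I=\{i_2\}$ and $s=i_1-1$. The two sides of \eqref{flaghall} are then $i_2-i_1+1$ and $i_2-i_1$.

For $\varphi_i=r=n$, condition \eqref{const} says that any two columns with a common row have disjoint complements. This is the criterion of \cite{LZZ}.
\end{re}

\section{Proof of Theorem \ref{complexity}}

For part (1) we use the noncommutative rank of a matrix of linear forms, that is, its rank over the free skew field on the variables. It is at least the ordinary rank, and over $\mathbb Q$ it can be computed in deterministic polynomial time \cite{GGOW,IQS}.

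\begin{proof}[Proof of Theorem \ref{complexity}(1)]
By Theorem \ref{main} we may work over $\mathbb Q$. For a row $i$, consider the following linear system in row vectors $f_j$, one for each $j$ with $i\in D_j$:
\[
f_j\,Y^{[r]}_{D_j}=0,\qquad\sum_jf_j|_{A_i}=0.
\]
After the last group of equations is multiplied by a new variable, the coefficient matrix $M_i$ consists of linear forms. The solutions with all $f_j|_{A_i}=0$ form a space of dimension $\sum_j\big(|\overline{A_i}|-\rk Y^{\overline{A_i}}_{D_j}\big)$, which is computed by bipartite matching. Condition \eqref{ind} says that, for every $i$, there are no other solutions.

Now read the same systems over the free skew field. Submatrices of $Y$ keep their ranks, by K\H onig's theorem, and the rank of $M_i$ does not decrease. So \eqref{ind} implies its noncommutative analogue. The analogue implies \eqref{hall}, because the proofs of \eqref{nu} and Lemma \ref{indhall} apply to left vector spaces over a skew field. Finally, \eqref{hall} implies \eqref{ind} by Theorem \ref{hallind}. So the three conditions are equivalent, and it suffices to compute the noncommutative ranks of $M_1,\ldots,M_n$.
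\end{proof}

For part (2) we first settle one family of coefficients.

\begin{lem}\label{hook}
Let $A_i=[i]$, $s\ge1$ and $2\le k\le m$. Suppose that every column of $D$ has $s+1$ boxes, all in rows $i\ge s+k$. Then
\[
x^a=(x_1\cdots x_s)^m\,x_{s+1}^{m-k+1}\,x_{s+2}\cdots x_{s+k}
\]
has the same coefficient on the two sides of \eqref{bound} if and only if $|\bigcup_{j\in J}D_j|\ge s+|J|$ whenever $1\le|J|\le k$.
\end{lem}

\begin{proof}
Let $v_1,\ldots,v_{s+k}$ be the first $s+k$ rows of $Y$, restricted to the columns $i\ge s+k$. All their entries are variables. Let $\LL$ be the field generated by the entries of $v_1,\ldots,v_s$. Let $\lambda_j(v)$ be the minor in the columns $D_j$ of the matrix with rows $v_1,\ldots,v_s,v$. It is a linear form in $v$ over $\LL$. The spanning products of weight $x^a$ are the polynomials $\prod_j\lambda_j(v_{p_j})$ in which each of $s+2,\ldots,s+k$ occurs once among the $p_j$, and all other $p_j$ equal $s+1$.

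These products are independent if and only if any $k$ of the $\lambda_j$ are independent over $\LL$. Indeed, if the forms indexed by a $k$-set $J$ are dependent, then
\[
\det\big(\lambda_j(v_p)\big)_{j\in J,\ s<p\le s+k}\cdot\prod_{j\notin J}\lambda_j(v_{s+1})=0
\]
is a nontrivial relation. Conversely, assume that any $k$ are independent. Fix one product, and let $J=\{j\colon p_j\ne s+1\}$, a set of size $k-1$. Specialize $v_{s+1}$ to a vector over $\LL$ at which exactly the $\lambda_j$ with $j\in J$ vanish, and specialize the $v_{p_j}$, $j\in J$, to vectors dual to these forms. The fixed product is the only one that stays nonzero. So the products are independent.

Finally, the coefficient vector of $\lambda_j$ spans the space of vectors supported in $D_j$ and orthogonal to $v_1,\ldots,v_s$. A family of these vectors is independent if and only if each nonempty subfamily $J$ satisfies $|\bigcup_{j\in J}D_j|\ge s+|J|$. Here necessity is a dimension count, and sufficiency is Theorem \ref{two} with $R_j=D_j$ and $s$ full alphabets.
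\end{proof}

\begin{proof}[Proof of Theorem \ref{complexity}(2)]
We adapt Stockmeyer's reduction for short circuits of transversal matroids (see \cite{McC}). Let $\Gamma$ be a simple graph, $t\ge4$ and $k=\binom t2$. Deciding whether $\Gamma$ has a clique on $t$ vertices is NP-hard, and we may assume that $\Gamma$ has $m\ge k$ edges.

Take a new set $Z$ of size $k-t-1$ and, for each edge $e$, a new set $O_e$ of size $k-t$, all pairwise disjoint. Put $O=\bigcup_eO_e$ and $s=|O|$. Form a diagram with one column
\[
D_e=e\cup Z\cup(O\setminus O_e)
\]
for each edge, numbering its rows consecutively from $s+k$. It has polynomial size, and each column has $s+1$ boxes.

If $J$ is a set of at least two edges covering exactly $v$ vertices, then $|\bigcup_{e\in J}D_e|=s+k-t-1+v$. So the condition of Lemma \ref{hook} fails if and only if some $J$ with $2\le|J|\le k$ satisfies $|J|-v\ge k-t$. The edges of a $t$-clique form such a set. Conversely, such a set has $v\le t$ and $\binom v2-v\ge\binom t2-t$. This forces $v=t$ and $|J|=k$, so $J$ is the edge set of a $t$-clique. Hence the coefficient of $x^a$ attains its bound exactly when $\Gamma$ has no $t$-clique.
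\end{proof}

\end{document}
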